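\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\GG}{\mathrm{G}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Descents of unipotent representations via positivity]
{Descents of unipotent representations of finite unitary groups via positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 20C33; Secondary 22E50}

\begin{abstract}
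We give a short proof of the theorem of Liu and Wang that the first descent of a
unipotent representation of a finite unitary group is obtained by deleting the
first column of its Young diagram. One argument covers the Bessel case and the
Fourier-Jacobi case, for every odd $q$. In place of Reeder's formula and theta
correspondence, it uses the Steinberg character and the fact that multiplicities
are nonnegative.
\end{abstract}

\maketitle

\section{Introduction}

The Gan-Gross-Prasad problem \cite{GGP1, GGP2} asks how the Bessel and
Fourier-Jacobi quotients of a representation of a classical group decompose. The
descent problem, studied for $p$-adic orthogonal groups by D. Jiang and L. Zhang
\cite{JZ}, concerns the deepest of these quotients which is nonzero. For
unipotent representations of finite unitary groups it was solved by D. Liu and
Z. Wang \cite{LW1}. They obtain the Bessel case by extending a formula of
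M. Reeder \cite{R}, which rests on an asymptotic analysis over extensions of the
ground field. They then obtain the Fourier-Jacobi case, for large $q$, from the
explicit theta correspondence of \cite{AMR}. Later works go further with the same
two tools. The full branching law of a unipotent representation is found in
\cite{LW2} by a see-saw induction, and Reeder's method is carried over to
Fourier-Jacobi models by D. Liu, J.-J. Ma and F. Shi \cite{LMS} through the
geometrization of the Weil representation. The purpose of this paper is to prove
the descent theorem with neither tool.

We start with the notation. Let $q$ be a power of an odd prime $p$. Write $\UU_n$
for the finite unitary group $\UU_n(\FF_q)$ and $\GG_\ell$ for
$\mathrm{GL}_\ell(\FF_{q^2})$. Representations are identified with their
characters, and $\langle\ ,\ \rangle$ is the usual inner product of class
functions. Fix nontrivial additive characters $\psi$ of $\FF_q$ and $\psi'$ of
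$\FF_{q^2}$.

Let $0\le r\le n$, and write
\[
r=2\ell+\delta\quad\text{with }\delta\in\{0,1\},\qquad m=n-r.
\]
Realize $\UU_n$ on a space $V$ which is Hermitian if $\delta=1$ and
skew-Hermitian if $\delta=0$. Write $V=X\oplus V_0\oplus X^\vee$, where $X$ and
$X^\vee$ are totally isotropic with dual bases $e_1,\dots,e_\ell$ and
$e'_1,\dots,e'_\ell$, and $V_0$ is orthogonal to both. The stabilizer of $X$ is
$P_\ell=(\GG_\ell\times\UU_{n-2\ell})\ltimes N_\ell$. Suppose for the moment that
$\ell\geq1$. Let $M_\ell\subset\GG_\ell$ be the mirabolic subgroup fixing
$e'_\ell$, let $Z_\ell\subset M_\ell$ be the upper unitriangular group, and put
$\psi_\ell(z)=\psi'(\sum_i z_{i,i+1})$ for $z\in Z_\ell$.

In the Bessel case $\delta=1$, choose an anisotropic vector $v_0\in V_0$, with
stabilizers $\UU_{n-1}$ in $\UU_n$ and $\UU_m$ in $\UU_{n-2\ell}$. Let $\xi$ be
the character of $\UU_m\ltimes N_\ell$ which is trivial on $\UU_m$ and is given on
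$N_\ell$ by $\xi(u)=\psi'((uv_0,e'_\ell))$.

In the Fourier-Jacobi case $\delta=0$, let $\CH(V)=V\times\FF_q$ be the
Heisenberg group, and let $\omega_n$ be G\'erardin's Weil representation of
$\UU_n\ltimes\CH(V)$ attached to $\psi$. Its character on $\UU_n$ is
$(-1)^n\Omega_n$, where
\[
\Omega_n(g):=(-q)^{\dim\ker(g-1)}
\]
(see \cite[Theorem 3.3, Corollary 4.9.2]{Ger}). There is a homomorphism
\begin{equation}\label{heis}
N_\ell\to\CH(X^\perp)/X=\CH(V_0),\qquad u\mapsto(e'_\ell,0)^{-1}(ue'_\ell,0),
\end{equation}
and we let $\xi$ be the resulting pull-back of $\omega_m$ to $\UU_m\ltimes N_\ell$.

In both cases $\xi$ extends to $(M_\ell\times\UU_m)\ltimes N_\ell$, with $M_\ell$
acting trivially. To a representation $\pi$ of $\UU_n$ we attach the
representation of $\UU_m$
\[
\CQ_r(\pi):=(\pi\otimes\bar\xi\otimes\bar\psi_\ell)^{Z_\ell N_\ell}\quad(r\ge2),
\qquad \CQ_1(\pi):=\pi|_{\UU_{n-1}},\qquad\CQ_0(\pi):=\pi\otimes\bar\omega_n .
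\]
Then $\CQ_{2\ell+1}(\pi)$ and $\CQ_{2\ell}(\pi)$ are the $\ell$-th {\sl Bessel
quotient} and {\sl Fourier-Jacobi quotient} of $\pi$. The largest $\ell$ for
which the quotient is nonzero is the {\sl first occurrence index}
$\ell_0^{\mathrm B}(\pi)$, respectively $\ell_0^{\mathrm{FJ}}(\pi)$. The quotient
at that index is the {\sl descent} $\CD^{\mathrm B}_{\ell_0}(\pi)$, respectively
$\CD^{\mathrm{FJ}}_{\ell_0}(\pi)$.

The irreducible unipotent representations $\pi_\lambda$ of $\UU_n$ are indexed by
the partitions $\lambda$ of $n$, with $\pi_{[n]}$ trivial. The following is the
main theorem of \cite{LW1}, with no assumption on the size of $q$.

\begin{theorem}\label{main}
Suppose that the partition $\lambda$ of $n\geq 1$ has $k$ rows, and that deleting
its first column leaves $\lambda'$. Then $\CQ_r(\pi_\lambda)=0$ for $k<r\le n$,
and $\CQ_k(\pi_\lambda)\cong\pi_{\lambda'}$. In other words:

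(i) $\ell_0^{\mathrm B}(\pi_\lambda)\le\frac{k-1}2$. For $k$ odd this is an
equality, and $\CD^{\mathrm B}_{\ell_0}(\pi_\lambda)=\pi_{\lambda'}$.

(ii) $\ell_0^{\mathrm{FJ}}(\pi_\lambda)\le\frac k2$. For $k$ even this is an
equality, and $\CD^{\mathrm{FJ}}_{\ell_0}(\pi_\lambda)=\pi_{\lambda'}$.
\end{theorem}

Here is the plan of the proof. A standard reduction leads to the basic case, which
is to pair $\CQ_0(\pi_\lambda)$ or $\CQ_1(\pi_\lambda)$ with a Deligne-Lusztig
character $R_{T,\theta}$. The functors $\CQ_0$ and $\CQ_1$ involve only the
eigenvalue $1$ of a group element. This gives a recursion which reduces us to
those $\theta$ that are nontrivial on each cyclic factor of $T$, and shows that
all such $\theta$ give the same number $a(T)$. The difficulty is to find $a(T)$,
and this is where we depart from the earlier proofs. If $\pi_\lambda$ is the
Steinberg representation, $a(T)$ is read off directly. Otherwise the average of
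the suitably signed numbers $a(T)$ is zero. But this average is also, up to a
positive factor, a sum of multiplicities of irreducible characters. These must
all vanish, which forces $a(T)=0$ for every $T$. Pieri's rule then gives the
theorem.

We add some comments on sources and conventions.
\begin{itemize}
\item The reduction to the basic case (Proposition \ref{reduction}) goes back to
\cite[Theorems 15.1, 16.1]{GGP1} and \cite{GGP2}, and was adapted to unipotent
representations in \cite{LW1, LW2}. We include a proof.
\item The multiplicities in Proposition \ref{formula} are known in other forms
from \cite{LW1, LMS}, and separating the eigenvalue $1$ is a device already used
in \cite{R, LW1}. The product of the Weil and Steinberg characters was studied by
G. Hiss and A. Zalesski \cite{HZ}, and the first identity in \eqref{resind} is due
to O. Brunat, in the appendix to that paper. What appears to be new is the
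derivation of Proposition \ref{formula} from positivity (Lemma \ref{positivity}).
\item The normalization of $\omega_n$ matters. The Weil representation restricted
from $\mathrm{Sp}_{2n}(\FF_q)$ differs from it by $\det^{(q+1)/2}$, and using
that one would twist each Fourier-Jacobi quotient by this character.
\end{itemize}

Section \ref{sec2} lists the standard facts on Deligne-Lusztig characters that we
use. Section \ref{sec3} settles the basic case, and Section \ref{sec4} deduces
Theorem \ref{main}.

\section{Deligne-Lusztig characters}\label{sec2}

\subsection{Maximal tori}
Let $F$ be the permutation $x\mapsto x^{-q}$ of $\overline\FF_q^\times$. The
maximal tori of $\UU_n$ are indexed, up to conjugacy, by the conjugacy classes of
$S_n$. The torus of type $w\in S_n$ is
\[
T_w=\{t\in(\overline\FF_q^\times)^n: t_{w(i)}=F(t_i)\text{ for all }i\},
\]
embedded in $\UU_n$ so that the $t_i$ are the eigenvalues of $t$. It is the
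product of groups $T_c$ indexed by the cycles $c$ of $w$ (fixed points included),
and $T_c$ is cyclic of order $q^d-(-1)^d$ if $c$ has length $d$. For $x\in S_a$
and $y\in S_b$ we have $T_{x\times y}=T_x\times T_y\subset\UU_a\times\UU_b$. The
sign $\varepsilon=(-1)^{\FF_q\text{-rank}}$ equals $\sgn(w)$ for $T_w$, and
$\varepsilon_n:=(-1)^{n(n-1)/2}$ for $\UU_n$.

For $g\in\UU_n$ we write $1\notin g$ if $g-1$ is invertible. For a character
$\theta$ of $T_w$ we write $1\notin\theta$ if $\theta$ is nontrivial on every
factor $T_c$. We fix a nontrivial character of $\UU_1$ and denote its composition
with $\det$, on any $\UU_n$, by $\chi$. Since $\det:T_c\to\UU_1$ is onto, we have
$1\notin\chi|_{T_w}$ for all $w$.

\subsection{Standard facts}
Let $R_{w,\theta}$ be the Deligne-Lusztig character of $\UU_n$ attached to
$(T_w,\theta)$; it satisfies $\chi R_{w,\theta}=R_{w,\chi\theta}$. For a class
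function $\sigma$ on $S_n$ put
\[
R_\sigma:=\frac1{n!}\sum_{w\in S_n}\sigma(w)R_{w,1}.
\]

(A) {\sl Unipotent characters} \cite{LS}. The $R_{w,\theta}$ span the class
functions on $\UU_n$, and $\pi_\lambda=\pm R_{\sigma_\lambda}$, where
$\sigma_\lambda$ is the irreducible character of $S_n$ indexed by $\lambda$. The
orthogonality relations \cite[Theorem 6.8]{DL} give
\begin{equation}\label{orth}
\langle R_\sigma,R_{w,1}\rangle=\sigma(w),\qquad
\langle R_\sigma,R_{w,\theta}\rangle=0\quad\text{for }\theta\ne1 .
\end{equation}

(B) {\sl The Steinberg character} \cite[6.5.9, 7.5.4, 7.6.6]{C}. The function
$\Sigma_n:=R_{\sgn}$ is $\varepsilon_n$ times the Steinberg character. It
vanishes off the semisimple elements. At a semisimple element $s$ with
centralizer $C(s)$ its value is $\varepsilon_{C(s)}|C(s)|_p$. Moreover
\begin{equation}\label{stind}
\Sigma_n R_{w,\theta}=\sgn(w)\Ind_{T_w}^{\UU_n}\theta .
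\end{equation}

(C) {\sl Regular characters} \cite[Theorem 10.7]{DL}. Duality provides
isomorphisms $s\mapsto\hat s$ from $T_w$ onto its character group. They are
defined cycle by cycle, so that $1\notin s$ if and only if $1\notin\hat s$. Let
$\kappa$ be an $F$-stable multiset of $n$ elements of $\overline\FF_q^\times$, and
write $(w,s)\in\kappa$ if $w\in S_n$, $s\in T_w$ and the coordinates of $s$ form
$\kappa$. Then
\begin{equation}\label{reg}
\pi^{reg}_\kappa:=\frac{\varepsilon_n}{n!}\sum_{(w,s)\in\kappa}\sgn(w)R_{w,\hat s}
\end{equation}
is an irreducible character. (Grouping the pairs $(w,s)$ into $S_n$-orbits gives
the usual sum of
$\varepsilon_G\varepsilon_TR_{T,\theta}/\langle R_{T,\theta},R_{T,\theta}\rangle$
over a geometric conjugacy class.)

(D) {\sl The character formula} \cite[Theorem 4.2]{DL}. We use it in adjoint
form. For a class function $f$ on $\UU_n$, define the function $f_w$ on $T_w$ by
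requiring that $\langle f_w,\theta\rangle_{T_w}=\langle f,R_{w,\theta}\rangle$ for
all $\theta$. Then
\begin{equation}\label{char}
f_w(t)=\frac{|T_w|}{|C(t)|}\sum_{u\in C(t)\text{ unipotent}}Q^{C(t)}_{T_w}(u)f(tu),
\end{equation}
where $Q^{C(t)}_{T_w}$ is the Green function. The same holds for a product of
unitary groups. Note that by \eqref{orth}, $(R_\sigma)_w$ is the constant function
$\sigma(w)$.

\begin{lemma}\label{split}
Let $f$, $f_i'$, $f_i''$ be finitely many class functions on $\UU_{a+b}$, $\UU_a$,
$\UU_b$ respectively. The following are equivalent.

(i) $f(u,g)=\sum_if_i'(u)f_i''(g)$ for all unipotent $u\in\UU_a$ and all
$g\in\UU_b$ with $1\notin g$.

(ii) $f_{x\times y}(1,t)=\sum_i(f_i')_x(1)\,(f_i'')_y(t)$ for all $x\in S_a$,
$y\in S_b$ and $t\in T_y$ with $1\notin t$.
\end{lemma}

\begin{proof}
Let $h$ be the class function on $L=\UU_a\times\UU_b$ which equals the difference
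of the two sides of (i) at the elements $(u,g)$ named there, and is zero
elsewhere. Whether an element of $L$ has this form depends only on its semisimple
part. Also, an element $(1,t)$ with $1\notin t$ has the same centralizer in
$\UU_{a+b}$ as in $L$. By \eqref{char}, the function $h_{x\times y}$ therefore
equals the difference of the two sides of (ii) at these points $(1,t)$, and is
zero elsewhere. By (A), $h=0$ if and only if all $h_{x\times y}$ vanish.
\end{proof}

\section{The multiplicity formula}\label{sec3}

In this section we treat the basic case. Fix $\delta\in\{0,1\}$. For $n\ge\delta$
put $n'=n-\delta$, and attach to a class function $\sigma$ on $S_n$ the class
function on $\UU_{n'}$
\[
\Phi_\sigma:=\begin{cases}R_\sigma\,\Omega_n,&\text{if }\delta=0,\\
R_\sigma|_{\UU_{n-1}},&\text{if }\delta=1.\end{cases}
\]
Thus $\Phi_{\sigma_\lambda}=\pm\CQ_\delta(\pi_\lambda)$. For $y\in S_b$, let
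$\sigma^y$ be the class function $x\mapsto\sigma(x\times y)$ on $S_{n-b}$. Let
$\cyc(w)$ be the number of cycles of a permutation $w$. If $J$ is a set of cycles
of $w$ of total length $b$, let $w_J\in S_b$ be the permutation which they form.

\begin{proposition}\label{formula}
For $w\in S_{n'}$ and a character $\theta$ of $T_w$,
\[
\langle\Phi_\sigma,R_{w,\theta}\rangle
=\sum_J(-1)^{\cyc(w)-|J|}\langle\sigma^{w_J},\sgn\rangle,
\]
where $J$ runs over the subsets of $\{\text{cycles $c$ of $w$}:\theta|_{T_c}=1\}$.
\end{proposition}

The proof uses three lemmas.

\subsection{A recursion}

\begin{lemma}\label{recursion}
Let $v\times c\in S_{n'}$, where $c$ is a single cycle. For any character $\theta$
of $T_v$ and any nontrivial character $\eta$ of $T_c$,
\[
\langle\Phi_\sigma,R_{v\times c,\theta\otimes1}\rangle
=\langle\Phi_\sigma,R_{v\times c,\theta\otimes\eta}\rangle
+\langle\Phi_{\sigma^c},R_{v,\theta}\rangle .
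\]
\end{lemma}

\begin{proof}
Let $b\le n'$ and write
$\sigma|_{S_{n-b}\times S_b}=\sum_i\sigma_i'\otimes\sigma_i''$. As $(R_\sigma)_w$
is the constant $\sigma(w)$, Lemma \ref{split} gives
$R_\sigma(u,g)=\sum_iR_{\sigma_i'}(u)R_{\sigma_i''}(g)$ for $u\in\UU_{n-b}$
unipotent and $1\notin g$. Multiply this by $\Omega_n(u,g)=\Omega_{n-b}(u)$ if
$\delta=0$, and take $u\in\UU_{n-b-1}$ if $\delta=1$. In both cases we get
$\Phi_\sigma(u,g)=\sum_i\Phi_{\sigma_i'}(u)R_{\sigma_i''}(g)$. Lemma \ref{split}
now gives, for $x\in S_{n'-b}$, $y\in S_b$ and $t\in T_y$ with $1\notin t$,
\begin{equation}\label{local}
(\Phi_\sigma)_{x\times y}(1,t)=\sum_i(\Phi_{\sigma_i'})_x(1)\,\sigma_i''(y)
=(\Phi_{\sigma^y})_x(1).
\end{equation}

After renumbering, any given element of $T_v$ has the form
$(1,t)\in T_x\times T_y$ with $v=x\times y$ and $1\notin t$. If $z\in T_c$ and
$z\ne1$, then $1\notin z$, so two applications of \eqref{local} give
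\[
(\Phi_\sigma)_{v\times c}(1,t,z)=(\Phi_{\sigma^{y\times c}})_x(1)
=(\Phi_{\sigma^c})_v(1,t).
\]
Hence $(\Phi_\sigma)_{v\times c}$ and $(\Phi_{\sigma^c})_v\otimes1$ agree on the
support of the function $\theta\otimes(1-\eta)$. Pairing both with this function
proves the lemma.
\end{proof}

\subsection{The Steinberg character}

\begin{lemma}\label{steinberg}
(i) If $1\notin\theta$, then
$\langle\Phi_{\sgn},R_{w,\theta}\rangle=(-1)^{\cyc(w)}$.

(ii) For every $\sigma$ we have
$\langle\Phi_\sigma,\chi\Sigma_{n'}\rangle=(-1)^{n'}\langle\sigma,\sgn\rangle$.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{resind}
\Sigma_n|_{\UU_{n-1}}=\Sigma_{n-1}\Omega_{n-1},\qquad
\Ind_{\UU_{n-1}}^{\UU_n}\Sigma_{n-1}=\Sigma_n(1-\Omega_n).
\end{equation}
All these functions vanish off the semisimple elements. Let
$s=(1,s')\in\UU_a\times\UU_{n-a}$ be semisimple with $1\notin s'$. By (B),
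$\Sigma_n(s)=(-q)^{a(a-1)/2}\Sigma_{n-a}(s')$. So at any conjugate of $s$ lying in
$\UU_{n-1}$, the value of $\Sigma_{n-1}$ is $(-q)^{1-a}\Sigma_n(s)$, which is the
first identity. The second follows because $\UU_n/\UU_{n-1}$ is the set of vectors
of a given nonzero norm, and the number of these fixed by $s$ is
$q^{a-1}(q^a-(-1)^a)=(-q)^{a-1}(1-(-q)^a)$.

Next, for a $d$-cycle $c$, the function $\Omega_d-1$ on $T_c$ is $(-1)^d$ times
the character of the regular representation. Multiplying over the cycles of
$w\in S_n$, we get
\begin{equation}\label{weiltorus}
\langle\Omega_n,\theta\rangle_{T_w}=(-1)^n\quad\text{if }1\notin\theta.
\end{equation}

(i) By \eqref{resind}, $\Phi_{\sgn}=\Sigma_{n'}\Omega_{n'}$ for both values of
$\delta$. By \eqref{stind} and \eqref{weiltorus}, its pairing with $R_{w,\theta}$
is $\sgn(w)\langle\Omega_{n'},\theta\rangle_{T_w}=\sgn(w)(-1)^{n'}=(-1)^{\cyc(w)}$.

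(ii) Put $h=\Omega_n$ if $\delta=0$, and $h=1-\Omega_n$ if $\delta=1$. Frobenius
reciprocity, \eqref{resind} and \eqref{stind} give
\[
\langle\Phi_\sigma,\chi\Sigma_{n'}\rangle=\langle R_\sigma,\chi\Sigma_nh\rangle
=\frac1{n!}\sum_{w\in S_n}\sigma(w)\,\sgn(w)\langle h,\chi\rangle_{T_w},
\]
and $\langle h,\chi\rangle_{T_w}=(-1)^{n'}$ by \eqref{weiltorus}.
\end{proof}

\subsection{Positivity}
The next lemma is the main point of the paper.

\begin{lemma}\label{positivity}
Let $\Psi$ be the character of a representation of $\UU_n$ with
$\langle\Psi,\chi\Sigma_n\rangle=0$. Assume that for each $w\in S_n$ the number
\[
a(w):=\varepsilon_n\,\sgn(w)\langle\Psi,R_{w,\theta}\rangle
\]
is the same for all $\theta$ with $1\notin\theta$. Then $a(w)=0$ for all $w$.
\end{lemma}

\begin{proof}
Taking $\theta=\chi$, we see that $a$ is a class function with $\sum_wa(w)=0$.

For each $d\geq 1$, at least $2^d$ elements of
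$\overline\FF_q^\times\setminus\{1\}$ lie in $F$-orbits of length $d$. Indeed,
there are $q\geq3$ of them for $d=1$, and for $d\ge2$ there are at least
\[
q^d-2-(q+\dots+q^{d-1})\ge(q^d-1)/2\ge2^d.
\]
So we can choose an $F$-stable set $E\subset\overline\FF_q^\times\setminus\{1\}$
having as many orbits of each length as the squaring map has on
$\overline\FF_2$. Then $E$ contains an orbit of every length, and $F^d$ has
exactly $2^d$ fixed points in $E$. Hence $|T_w\cap E^n|=2^n$, independently of
$w$. Summing \eqref{reg} over the multisets $\kappa$ with entries in $E$ gives
\[
n!\sum_{\kappa}\langle\Psi,\pi_\kappa^{reg}\rangle
=\sum_{w\in S_n}|T_w\cap E^n|\,a(w)=2^n\sum_{w\in S_n}a(w)=0.
\]
The terms on the left are nonnegative, so they all vanish. That is,
\begin{equation}\label{vanish}
\sum_{(w,s)\in\kappa}a(w)=0\quad\text{for every $\kappa$ with entries in $E$.}
\end{equation}

Now let $v\in S_n$ have cycle lengths $d_1,\dots,d_j$. Take for $\kappa$ the sum
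of $j$ orbits in $E$, not necessarily distinct, of lengths $d_1,\dots,d_j$. If
$(w,s)\in\kappa$, then along each cycle of $w$ the coordinates of $s$ run through
one $F$-orbit a whole number of times. So either $\cyc(w)<j$, or $w$ is conjugate
to $v$; and $w=v$ does occur. By induction on $j$, \eqref{vanish} gives $a(v)=0$.
\end{proof}

\subsection{Proof of Proposition \ref{formula}}
Suppose first that $1\notin\theta$. The claim is then
\[
\langle\Phi_\sigma,R_{w,\theta}\rangle=(-1)^{\cyc(w)}\langle\sigma,\sgn\rangle,
\]
and by linearity we may assume that $\sigma$ is irreducible. For $\sigma=\sgn$
this is Lemma \ref{steinberg} (i). Let $\sigma\ne\sgn$. One of $\pm\Phi_\sigma$ is
the character of a representation, and it is orthogonal to $\chi\Sigma_{n'}$ by
Lemma \ref{steinberg} (ii). Lemma \ref{recursion}, applied to one cycle at a time,
shows that $\langle\Phi_\sigma,R_{w,\theta}\rangle$ is the same for all $\theta$
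with $1\notin\theta$. By Lemma \ref{positivity} it is zero, as claimed.

In general we use induction on the number of cycles $c$ with $\theta|_{T_c}=1$.
Apply Lemma \ref{recursion} to one such $c$. By the induction hypothesis, the
first term on its right-hand side is the sum over the sets $J$ with $c\notin J$,
and the second term is the sum over those with $c\in J$. \qed

\section{Branching laws for $\UU_n$}\label{sec4}

We return to the notation $r=2\ell+\delta$ and $m=n-r$ of the Introduction.

\subsection{Reduction to the basic case}
Assume that $\ell\ge1$. If $c$ is a $2\ell$-cycle, then
$T_c\cong\FF_{q^{2\ell}}^\times$ is a minisotropic maximal torus of
$\GG_\ell\subset\UU_{2\ell}$. A faithful character $\eta$ of $T_c$ is nontrivial
and in general position, so $\tau:=(-1)^{\ell-1}R^{\GG_\ell}_{T_c,\eta}$ is an
irreducible cuspidal representation \cite[Theorem 8.3]{DL}. We use two classical
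properties of $\tau$. First, like every irreducible cuspidal representation it
satisfies $\tau|_{M_\ell}\cong\Ind_{Z_\ell}^{M_\ell}\psi_\ell$ (see \cite{Gel}).
Second, if $I$ denotes parabolic induction from $\GG_\ell\times\UU_j$ to
$\UU_{2\ell+j}$, then by transitivity \cite[Proposition 8.2]{DL}
\begin{equation}\label{trans}
I(\tau\otimes R_{v,\theta})=(-1)^{\ell-1}R_{c\times v,\eta\otimes\theta},
\qquad v\in S_j.
\end{equation}

\begin{proposition}\label{reduction}
Let $\pi=\pi_\lambda$. For every class function $f$ on $\UU_m$,
\[
\langle\CQ_r(\pi),f\rangle_{\UU_m}
=\langle\CQ_\delta(\pi),I(\tau\otimes f)\rangle_{\UU_{n-\delta}}.
\]
\end{proposition}

\begin{proof}
Put $N'=N_\ell\cap\UU_{n-\delta}$, the unipotent radical of the stabilizer of $X$
in $\UU_{n-\delta}$. The right-hand side equals
$\langle\CQ_\delta(\pi)^{N'},\tau\otimes f\rangle$. We claim that as
representations of $\GG_\ell\times\UU_m$,
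\begin{equation}\label{jacquet}
\CQ_\delta(\pi)^{N'}\cong\CQ_\delta(\pi^{N_\ell})\oplus
\Ind_{M_\ell}^{\GG_\ell}\big((\pi\otimes\bar\xi)^{N_\ell}\big),
\end{equation}
where in the first summand $\CQ_\delta$ is applied to the factor $\UU_{n-2\ell}$.

If $\delta=1$, then $u\mapsto uv_0-v_0$ identifies $N_\ell/N'$ with $X$. Decompose
$\pi^{N'}$ under this abelian group. The trivial character contributes
$\pi^{N_\ell}$. The other characters are fixed by $\UU_m$ and form a single
$\GG_\ell$-orbit, in which $\xi$ has stabilizer $M_\ell$. This gives
\eqref{jacquet}.

If $\delta=0$, we use the mixed model \cite[Theorem 3.3]{Ger}: the restriction of
$\omega_n$ to $P_\ell\ltimes\CH(V)$ is induced from the pull-back $W$ of
$\omega_m$ along $P_\ell\ltimes\CH(X^\perp)\to\UU_m\ltimes\CH(V_0)$. Thus
$\omega_n=\bigoplus_{x\in X^\vee}(x,0)W$, and $P_\ell$ permutes the summands in
two orbits, represented by $x=0$ and $x=e'_\ell$. The stabilizer
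$(M_\ell\times\UU_m)N_\ell$ of the summand $(e'_\ell,0)W$ acts on it by $\xi$, in
view of \eqref{heis}. Hence
\[
\omega_n|_{P_\ell}\cong\omega_m\oplus\Ind_{(M_\ell\times\UU_m)N_\ell}^{P_\ell}\xi .
\]
Tensoring the complex conjugate with $\pi$ and taking $N_\ell$-invariants gives
\eqref{jacquet}.

Now apply $\Hom_{\GG_\ell}(\tau,-)$ to \eqref{jacquet}. Since $\eta\ne1$,
\eqref{trans} and \eqref{orth} show that $\pi^{N_\ell}$ is orthogonal to every
$\tau\otimes R_{v,\theta}$. By (A), the first summand therefore contributes
nothing. By Frobenius reciprocity the second contributes
\[
\Hom_{M_\ell}\big(\tau,(\pi\otimes\bar\xi)^{N_\ell}\big)
\cong\Hom_{Z_\ell}\big(\psi_\ell,(\pi\otimes\bar\xi)^{N_\ell}\big)
=\CQ_r(\pi).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $v\in S_m$ and let $\theta$ be a character of $T_v$. Then
\begin{equation}\label{final}
\langle\CQ_r(\pi_\lambda),R_{v,\theta}\rangle
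=\pm\sum_J(-1)^{\cyc(v)-|J|}\langle\sigma_\lambda^{v_J},\sgn\rangle,
\end{equation}
where $J$ runs over the sets of cycles of $v$ on which $\theta$ is trivial, and
the sign in front does not depend on $(v,\theta)$. For $\ell=0$ this is
Proposition \ref{formula}. For $\ell\ge1$ it follows from Proposition
\ref{reduction}, \eqref{trans} and Proposition \ref{formula}, because the extra
cycle $c$ carries $\eta\neq1$ and so never belongs to $J$.

By Pieri's rule \cite[I, (5.17) and \S7]{M}, for $y\in S_b$ we have
\[
\langle\sigma_\lambda^y,\sgn\rangle_{S_{n-b}}=\sum_\mu\sigma_\mu(y),
\]
where $\mu$ runs over the partitions obtained from $\lambda$ by removing $n-b$
boxes, no two in the same row. There is no such $\mu$ if $n-b>k$, and $\lambda'$
is the only one if $n-b=k$.

In \eqref{final} we have $v_J\in S_b$ with $n-b\ge r$, and $n-b=r$ only if $J$
consists of all the cycles of $v$. If $r>k$, every term vanishes, so
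$\CQ_r(\pi_\lambda)=0$ by (A). If $r=k$, only the full set of cycles can
contribute, and it occurs exactly when $\theta=1$. Its term is
$\sigma_{\lambda'}(v)$. Comparing with \eqref{orth} and using (A), we get
$\CQ_k(\pi_\lambda)=\pm R_{\sigma_{\lambda'}}=\pm\pi_{\lambda'}$. Since
$\CQ_k(\pi_\lambda)$ is a representation, it is $\pi_{\lambda'}$. \qed

\end{document}
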